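# Phase and Long-Range Wake of a Quantum Vortex in a Strongly Dipolar Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the density and phase far from a vortex in a planar Bose–Einstein condensate polarized in the plane, as $\varepsilon_{\rm dd}$ approaches or equals 1. The result is proved from the Gross–Pitaevskii equation and has no fitted shape parameter. At $\varepsilon_{\rm dd}=1$ the vortex leaves a trough along the field whose width grows as $|x|^{2/3}$. The phase anisotropy decays as $r^{-1/2}\ln r$ at this threshold, and as $r^{-3/2}\ln r$ over a wide range of distances just below it, with elementary angular functions. A collective-coordinate calculation then gives a Hamiltonian point vortex model in which the trough can drive a vortex faster than the circulating flow does. Vortex–antivortex pairs can travel almost along their own axis, and corotating orbits acquire notches.

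---

Far from its core, a quantum vortex is normally described by its phase alone. With contact interactions that phase is the polar angle [1], the density recovers as $r^{-2}$, and separated vortices follow the point vortex model [2]. Compressibility adds only small corrections [3].

Dipolar condensates, in which vortices have now been observed [4], are less simple. Simulations show elongated cores, an anisotropic phase and noncircular pair orbits [5–7]. Mulkerin *et al.* calculated the long-range dipolar potential of a model core polarized normal to the plane [6]. The accepted picture is that such density-mediated forces correct the hydrodynamic interaction without replacing it [6,8].

The closest work to ours is that of Doran and Bland [9]. They assumed an elliptic density, obtained a phase in terms of elliptic integrals, and built a point vortex model with a fitted ellipticity and a phenomenological force. Their phase depends on the angle only, so it cannot persist at large distance. Indeed, for $S=S(\theta)$ the continuity equation reads $\partial_\theta(nS')=0$, which forces $S'$ to be constant once $n$ becomes uniform. (Their derivation treats sheared polar coordinates as orthogonal.) The radial dependence of the anisotropy has therefore remained undetermined.

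In this Letter we determine it in the most anisotropic case of Ref. [9], in-plane polarization with strong dipolar coupling. We prove that a vortex exists up to and including the phonon instability threshold, and derive its far field with a controlled error. We then construct the corresponding point vortex model. The single-vortex results are theorems, whereas the dynamical model is an asymptotic reduction with scaling estimates for its errors.

***Deriving the vortex phase***—Set $\hbar=m=1$ and normalize $n=|\psi|^2$ to the areal density $n_0$. For polarization along $x$ and a Gaussian layer of width $\sigma$, the quasi-two-dimensional Gross–Pitaevskii equation (GPE) [10,11] is

$$i\partial_t\psi=-\tfrac12\nabla^2\psi+\Phi\psi,\qquad \Phi=W\eta,\qquad \eta=n-1. \tag{1}$$

Here $W$ acts in Fourier space as multiplication by

$$W(\mathbf k)=\frac14\left[\frac1{\xi^2}+\frac{k_x^2\,h(k)}{\ell k}\right],\qquad h(k)=e^{\sigma^2k^2/2}\,\mathrm{erfc}\frac{\sigma k}{\sqrt2}, \tag{2}$$

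with $\ell^{-1}=24\pi n_0a_{\rm dd}$ and $\xi^{-2}=8\sqrt{2\pi}\,n_0(a_s-a_{\rm dd})/\sigma$.

The healing length $\xi$ diverges at $\varepsilon_{\rm dd}=a_{\rm dd}/a_s=1$. The dipolar term dominates $W$ out to the still larger distance

$$L=\frac{\xi^2}{\ell}=3\sqrt{\frac\pi2}\,\frac{\varepsilon_{\rm dd}}{1-\varepsilon_{\rm dd}}\,\sigma .$$

At the value $\varepsilon_{\rm dd}=0.9$ used in Ref. [9], $L\approx34\sigma$, or tens of microns for a micron-thick layer. Distances below $L$ are our concern.

A stationary state satisfies $\nabla^2n=2|\nabla\psi|^2+4n\Phi$. This can be written exactly as

$$D\eta=-V,\qquad D=\tfrac14k^2+W,\qquad V=\tfrac12|\nabla\psi|^2+\eta\Phi. \tag{3}$$

Convolution equations of this kind are a standard tool for traveling waves [12], and $1/D$ is the static response function used to describe weak defects in dipolar gases [13]. What is special here is that $D$ becomes strongly degenerate at small $k$.

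The source $V$ is the change in energy density when the background density is rescaled. It defines a core radius $a$ through

$$\int_{r<R}V\,d^2r\simeq\pi\ln(R/a),\qquad R\to\infty, \tag{4}$$

where the edge of the disk is smoothed. This number is the only information about the core that we need.

Write $S=\theta+\phi$; the antivortex follows by complex conjugation. Replacing $V$ by $1/[2(r^2+a^2)]$ and linearizing the continuity equation gives the decaying fields

$$\eta_{\rm lin}=-\int\frac{d^2k}{(2\pi)^2}\frac{\pi K_0(ka)}{D(\mathbf k)}e^{i\mathbf k\cdot\mathbf r},\qquad \nabla^2\phi_{\rm lin}=-\nabla\cdot(\eta_{\rm lin}\nabla\theta). \tag{5}$$

To compare them with the nonlinear solution, we average *on scale* $\lambda$. This means integrating against $\lambda^{-2}\zeta(\mathbf r/\lambda)$, where $\zeta$ is any fixed smooth function of compact support. For the phase, $\zeta$ vanishes near the origin. For the density, the weight may also be stretched along $x$ by any factor, keeping its integral fixed. Define

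$$\Lambda=\frac{\sqrt{\ell/\lambda}}{\sqrt{1+\lambda^2/\xi^2}},\qquad b=\tfrac12e^{\gamma_E}a,\qquad \mu(k)=\sqrt{\ell k(k^2+\xi^{-2})}, \tag{6}$$

where $\gamma_E$ is Euler's constant.

**Theorem.**

(i) *For every $0<\varepsilon_{\rm dd}\le1$, Eq. (1) has a stationary vortex with one zero and $n\to1$. It minimizes the renormalized energy among states with the two mirror symmetries of a vortex.*

(ii) *Let $\lambda\to\infty$ and $\xi\to\infty$ at fixed $\ell$ and $\sigma$, at any relative rate, with $\xi=\infty$ allowed. Then $a$ stays between positive constants, and on scale $\lambda$*

$$\eta=\eta_{\rm lin}+o(\Lambda),\qquad \phi=\phi_{\rm lin}+o(\Lambda).$$

(iii) *If also $\lambda/\ell\le(L/\ell)^c$ for a fixed $c<1$, the same statements hold with $\eta_{\rm lin}$ and $\phi_{\rm lin}$ replaced by*

$$\eta_w(x,y)=-2\sqrt\ell\int_0^\infty\!\sqrt{\frac{k}{k^2+\xi^{-2}}}\,\ln\frac1{kb}\;e^{-\mu(k)|x|}\cos ky\,dk, \tag{7}$$

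$$\phi_w(x,y)=x\,\mathrm{sgn}\,y\int_0^\infty\frac{N(|y|+t)-N(t)}{x^2+(|y|+2t)^2}\,dt,\qquad N(y)=\eta_w(0,y). \tag{8}$$

The proof occupies Appendices A–C. The explicit fields are of size $\Lambda\ln\lambda$, so the theorem fixes both the logarithm and the constant inside it. It also covers the velocity, because derivatives can be moved onto $\zeta$.

At threshold, Eq. (7) describes a wake of width

$$w=(\ell x^2)^{1/3}$$

and depth $\frac43\Gamma(\frac13)(\ell/|x|)^{1/3}\ln(w/b)$, to logarithmic accuracy. It resembles the parabolic strain region around a smectic dislocation [14]. Outside the wake the density is

$$N(y)=-\sqrt{2\pi\ell/|y|}\,\ln(|y|/a_*),\qquad a_*=\tfrac18e^{-\pi/2}a .$$

Equation (8) then becomes

$$\phi_w=\sqrt{\frac{2\pi\ell}{r}}\left[f(\theta)\ln\frac r{a_*}+g(\theta)\right]. \tag{9}$$

The phase correction is odd in both $x$ and $y$. In the first quadrant, with $\beta=\pi/2-\theta$,

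$$f=\sqrt2\left[\Big(\frac\pi2+\operatorname{arsinh}\sqrt{\sin\theta}\Big)\sin\frac\beta2-\arccos\sqrt{\sin\theta}\,\cos\frac\beta2\right], \tag{10}$$

$$g=\cos\theta\int_0^\infty\frac{t^{-1/2}\ln t-(t+\sin\theta)^{-1/2}\ln(t+\sin\theta)}{\cos^2\theta+(\sin\theta+2t)^2}\,dt .$$

Below threshold these forms apply for $r\ll\xi$. For $\xi\ll r\ll L$, the density on either side of the trough is instead in excess, $N\simeq\sqrt{\pi\ell/2}\,\xi|y|^{-3/2}\ln(|y|/a)$. Away from the $x$ axis, to logarithmic accuracy,

$$\phi_w\simeq\sqrt{\frac{\pi\ell}2}\,\frac{\xi\ln(r/a)}{r^{3/2}}\,\tilde f(\theta), \tag{11}$$

$$\tilde f=\frac{2\cos\theta}{\sqrt{\sin\theta}}+2\sqrt2\left[\Big(\frac\pi2-\operatorname{arsinh}\sqrt{\sin\theta}\Big)\sin\frac{3\beta}2+\arccos\sqrt{\sin\theta}\,\cos\frac{3\beta}2\right].$$

Both $f$ and $\tilde f$ are positive in the first quadrant. The phase gradient is thus concentrated along the field, as found numerically in Ref. [9]. The anisotropy does decay, however, and its angular shape is independent of the core.

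***The point vortex model***—A vortex placed in the wake of another gains energy from the lower density. Vortex drift in a density gradient is well known [15]; here the vortices create the gradient themselves. Evaluating the GPE Lagrangian on a product of stationary vortices (Appendix D) gives

$$2\pi q_j\dot x_j=\frac{\partial H}{\partial y_j},\qquad 2\pi q_j\dot y_j=-\frac{\partial H}{\partial x_j},\qquad H=\sum_{j<k}\big[-2\pi q_jq_k\ln r_{jk}+U(\mathbf r_{jk})\big], \tag{12}$$

where $q_j=\pm1$ and, for separations well below $L$,

$$U(x,y)=-2\pi\sqrt\ell\int_0^\infty\!\sqrt{\frac{k}{k^2+\xi^{-2}}}\,\ln^2(kb)\;e^{-\mu(k)|x|}\cos ky\,dk. \tag{13}$$

The new term does not depend on the charges. It conserves the impulse $\sum_jq_j\mathbf r_j$ but breaks rotational symmetry.

Consider the threshold, or more generally separations $s\ll\xi^{3/2}\ell^{-1/2}$. Inside the wake $U\sim-(\ell/s)^{1/3}\ln^2(w/b)$, and it varies across the short distance $w$. With $u=y/w$, the induced velocity along the field is

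$$\frac{\partial_yU}{2\pi}=\frac{F(u)}{|x|},\qquad F(u)=\int_0^\infty t^{1/2}\ln^2\!\Big(\frac w{bt}\Big)e^{-t^{3/2}}\sin ut\,dt. \tag{14}$$

To leading logarithmic order, an integration by parts gives

$$F(u)\simeq\frac{2\pi}3\,u\,P_{3/2}(u)\,\ln^2\frac wb,\qquad P_{3/2}(u)=\frac1\pi\int_0^\infty e^{-t^{3/2}}\cos ut\,dt .$$

The function $P_{3/2}$ is the symmetric stable probability density of index $3/2$, and is positive.

The wake velocity therefore exceeds the hydrodynamic velocity $1/s$ by a factor of order $\ln^2(w/b)$. At threshold this factor grows without bound as the vortices separate, so the standard model fails at leading order in this sector. The estimated error of Eq. (12) is $s^{-4/3}$, up to logarithms, in every direction.

***Vortex-pair dynamics***—A vortex–antivortex pair keeps its separation $(x,y)$, measured from the antivortex to the vortex. When each lies in the wake of the other, the pair translates with velocity

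$$\mathbf v\simeq\frac1{|x|}\big(F(u),\,-\mathrm{sgn}\,x\big). \tag{15}$$

At fixed $u\ne0$ and large $s$, the motion becomes parallel to the line joining the vortices. In the model of Ref. [9], the velocity at large $s$ is always perpendicular to that line.

Two like-signed vortices follow a level curve of $H$. If $s$ is their separation far from the field axis, the relative orbit is $r\simeq s\,e^{U/2\pi}$. This is a circle with two notches on the field axis, each of width $w=(\ell s^2)^{1/3}$ and depth

$$\delta r\simeq\tfrac23\,\Gamma(\tfrac13)\,w\ln^2(w/b). \tag{16}$$

The notches shrink relative to $s$, but their sides become steeper. They have the same orientation as the waists of the Cassini-like orbits seen in simulations of a bulk dipolar fluid [7].

***Conclusions***—Near the phonon threshold, the far field of a dipolar vortex is determined by the background fluid and one core radius. Equations (7)–(11) replace a fitted elliptic phase by a consequence of the GPE, including its radial dependence. The associated wake modifies point vortex dynamics at leading order.

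The results concern in-plane polarization in mean-field theory and are asymptotic, so quantum fluctuations and the interior of the core lie outside their scope. We have made no numerical comparison. The oblique motion in Eq. (15) offers a direct test.

---

## End Matter

***Appendix A***—We first prove part (i), together with bounds that are uniform as $\xi\to\infty$. Put $\ell=1$ and $\kappa=1/\xi$. Constants implied by $\lesssim$ are uniform for bounded $\kappa$, and $\|\cdot\|_p$ is the $L^p$ norm.

Write $W=\kappa^2/4+B^*B$ with $B=ik_x\sqrt{h/4k}$. The representation $h=(2/\sqrt\pi)\int_0^\infty e^{-t^2-\sqrt2\sigma kt}dt$ shows that $h$ is comparable to $1/(1+k)$ and that $|k^jh^{(j)}|\lesssim h$. We use three standard facts.

1. The multipliers $B$, $W$ and $T=k^2/D$ are bounded on $L^p$ for $1<p<\infty$, by the Mikhlin and Marcinkiewicz theorems [16]. For $T$, write $T=4/(1+\tau)$ and note that $|k_x\partial_{k_x}\tau|$, $|k_y\partial_{k_y}\tau|$ and $|k_xk_y\partial_{k_x}\partial_{k_y}\tau|$ are all $\lesssim\tau$.

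2. A multiplier in weak $L^{5/2}$ maps $L^2$ to $L^{10}$ [17]. The set $\{D<t\}$ has area $\lesssim t^{5/4}$, so this applies to $D^{-1/2}$ at $\kappa=0$. Hence, for $v\in L^{10}$,
$$\|v\|_{10}\lesssim\|\nabla v\|_2+\|Bv\|_2. \tag{A1}$$

3. The projector $Q$ onto gradient fields is bounded in the weighted norm $\|r\,\mathbf v\|_p$ for $2<p<\infty$ [18].

Consider fields $\psi\in H^1_{\rm loc}$ for which $\mathrm{Re}\,\psi$ is odd in $x$ and even in $y$, while $\mathrm{Im}\,\psi$ has the opposite parities. With $\rho=|\psi|$, require that $\eta\in L^{10}$ and that $A=2+\|\nabla\rho\|_2^2+\langle\eta,W\eta\rangle$ be finite. The renormalized energy is

$$E_\kappa=\frac12\int_{r<1}|\nabla\psi|^2+\frac12\int_1^\infty e(r)\,dr+\frac12\langle\eta,W\eta\rangle,\qquad e(r)=\oint|\nabla\psi|^2ds-\frac{2\pi}r .$$

It is finite for the trial field $\min(r,1)e^{i\theta}$.

*Lower bound.* Since $|\nabla\eta|\le2(1+|\eta|^{1/2})|\nabla\rho|$, the norm of $\nabla\eta$ in $L^2+L^{20/11}$ is $\lesssim A^{1/2}(1+\|\eta\|_{10}^{1/2})$. Split $\eta$ smoothly at $k\sim1$. By Young's inequality, the same quantity bounds the $L^{10}$ norm of the high-frequency part and the $L^2$ norm of the gradient of the low-frequency part. Applying (A1) to the latter gives $\|\eta\|_{10}\lesssim A^{1/2}(1+\|\eta\|_{10}^{1/2})$, so $\|\eta\|_{10}\lesssim A$.

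Let $d=(1-\rho)_+\le|\eta|$, and let $M(r)$ be its maximum on the circle of radius $r$. If $M<1$, the symmetries force the phase to change by at least $\pi/2$ in each quadrant. In all cases, therefore,

$$e(r)\ge\oint|\nabla\rho|^2ds-\frac{4\pi M(r)}r. \tag{A2}$$

Integrating $M^6\le\oint d^6ds/2\pi r+6\oint d^5|\nabla d|\,ds$ gives $\int_1^\infty M^6dr\lesssim A^6$. By Hölder's inequality,

$$\int_R^\infty M\,\frac{dr}r\lesssim AR^{-1/6}. \tag{A3}$$

Using $M\le1$ for $r<A^6$, we obtain $E_\kappa\ge A/2-12\pi\ln A-C$.

*Existence.* A minimizing sequence has bounded $A$ and is bounded in $H^1_{\rm loc}$. Along a subsequence, $\psi$ converges weakly in $H^1_{\rm loc}$, $\eta$ in $L^{10}$, and $B\eta$ and $\kappa\eta$ in $L^2$. The local kinetic energy and the interaction energy are lower semicontinuous, and (A2)–(A3) bound the negative part of the tail uniformly. The limit is thus a minimizer. By symmetry it solves $\nabla^2\psi=2\Phi\psi$.

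Since $\Phi\in L^{10}$, elliptic regularity bounds $\psi$ in $W^{2,20/3}$ on every unit disk, and hence in $C^1$. Together with $\eta\in L^{10}$, this gives $n\to1$.

Replacing $\psi$ by $\mathrm{sgn}\,x\,|\mathrm{Re}\,\psi|+i\,\mathrm{sgn}\,y\,|\mathrm{Im}\,\psi|$ leaves the energy unchanged, so we may take the minimizer to have this form. Neither component vanishes identically, because $n\to1$ along both axes. Harnack's inequality for Schrödinger operators [19] then gives $\mathrm{Re}\,\psi>0$ for $x>0$ and $\mathrm{Im}\,\psi>0$ for $y>0$.

The origin is therefore the only zero, and $\phi$ is bounded and odd in $x$ and $y$. Outside the core $\oint|\nabla S|^2ds=2\pi/r+\oint|\nabla\phi|^2ds$ and $\eta/r^2$ is integrable. Finite energy thus implies $\nabla\phi\in L^2$ there. This proves (i).

*Uniformity.* We claim that $\min E_\kappa\to\min E_0$ as $\kappa\to0$. In a minimizer of $E_0$, keep the phase and replace $\eta$ by $\eta-\chi\Pi\eta$. Here $\chi$ is a radial cutoff that vanishes near the core and equals 1 far from it, and $\Pi$ is a smooth radial low-pass filter.

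The new $\eta$ lies in $L^2$, because $\nabla\eta\in L^2$. As the filter narrows, $\chi\Pi\eta$ tends to zero in $L^{10}\cap L^\infty$ and in the norms $\|\nabla\cdot\|_2$ and $\|B\cdot\|_2$. The change in $E_0$ thus tends to zero, which proves the claim.

Any sequence of minimizers with $\kappa\to0$ is consequently minimizing for $E_0$. Pass to a weakly convergent subsequence. By lower semicontinuity of the other terms, $\limsup\int_R^\infty e\,dr$ is at most the corresponding tail of the limit. With (A2)–(A3), this yields

$$\int_{r>R}|\nabla\rho|^2\to0\quad\text{as }R\to\infty,\ \text{uniformly along the subsequence}. \tag{A4}$$

It follows that $\eta\to0$ uniformly at infinity. Otherwise, translates of $\rho$ would converge locally to a constant other than 1, contradicting the $L^{10}$ bound. Every sequence has such a subsequence, so it suffices to prove (ii) along these.

***Appendix B***—Here we prove part (ii). Choose $R_0$ so that $|\eta|\le\delta$ for $r>R_0$, with $\delta$ small and fixed. Let $\chi$ rise from 0 to 1 between $R_0$ and $2R_0$, and put $\tilde\phi=\chi\phi$.

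*The flow.* The divergence-free current can be written as

$$n\nabla S=\chi\nabla\theta+\nabla\tilde\phi+\mathbf J,\qquad \mathbf J=\chi\eta\nabla\theta+\eta\nabla\tilde\phi+\mathbf j_c,$$

where $\mathbf j_c$ is bounded and supported in $r\le2R_0$. As $\chi\nabla\theta$ is also divergence-free, $\nabla\tilde\phi=-Q\mathbf J$. For small $\delta$ this equation is solved by a Neumann series that converges both in $L^2$ and in the weighted norm of fact 3. Thus

$$\|r\nabla\tilde\phi\|_p\lesssim1+\|\eta\|_p,\qquad p=\tfrac52,\,6,\,10. \tag{B1}$$

*The source.* Outside the core, the GPE gives $\Phi=\frac14\nabla^2\ln n+\frac18|\nabla\ln n|^2-\frac12|\nabla S|^2$. Define $P$ by

$$V=V_0+P-\nabla^2Z,\qquad V_0=\frac1{2(r^2+a^2)},\qquad Z=\frac\chi4(\ln n-\eta).$$

Then $|Z|\lesssim\chi\eta^2$, and for $r>2R_0$

$$P=\frac1{2r^2}-V_0+\nabla\theta\cdot\nabla\phi+\tfrac12|\nabla\phi|^2-\tfrac18|\nabla\ln n|^2 .$$

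By (A4), (B1) with $p=10$, and Hölder's inequality, $P$ is bounded in $L^1$ with uniformly small tails.

The integral $\int P$ equals $\pi\ln a$ plus a bounded quantity independent of $a$. We fix $a$ by $\int P=0$, which keeps it between positive constants. This is the precise form of Eq. (4), since $\nabla^2Z$ does not contribute to a smoothly cut-off integral. It follows that $\hat P$ is uniformly bounded and tends uniformly to zero as $k\to0$.

Since $\hat V_0=\pi K_0(ka)$, Eq. (3) gives

$$\eta=\eta_{\rm lin}-D^{-1}P-TZ. \tag{B2}$$

No homogeneous solution can be added, because it would be a polynomial lying in a sum of $L^p$ spaces.

*Size of the nonlinearity.* We have $|\hat V_0+\hat P|\lesssim1+\ln_+(1/k)$. The area bound in fact 2, together with $D\ge(k^2+\kappa^2)/4$, shows that $(\hat V_0+\hat P)/D$ has norm $\lesssim1$ in $L^{6/5}$ and $\lesssim\xi^{1/2}\ln\xi$ in $L^{5/3}$. The Hausdorff–Young inequality and (B2) yield

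$$\|\eta\|_6\lesssim1,\qquad \|\eta\|_{5/2}\lesssim\xi^{1/2}\ln\xi .$$

For the first bound we used $\|Z\|_6\lesssim\|\eta\|_{12}^2\lesssim1$. For the second we absorbed $\|Z\|_{5/2}\lesssim\delta\|\eta\|_{5/2}$, which is finite when $\kappa>0$.

Choose $p=6$ if $\lambda\le\xi$, and $p=5/2$ otherwise. In both cases

$$\mathcal E\equiv(1+\|\eta\|_p)^2\lambda^{-4/p}\lesssim\Lambda\,\lambda^{-1/10}\ln^2\lambda=o(\Lambda). \tag{B3}$$

Note also that $\lambda^{-2}\le\mathcal E$.

*The density.* Let $K\in L^1\cap L^\infty$ satisfy $|\hat K|\lesssim(1+k)^{-2}$, and put $K_\lambda=K(x/X,y/\lambda)/X\lambda$ with $X\ge\lambda$. Hölder's inequality and fact 1 give $|\langle TZ,K_\lambda\rangle|\lesssim\mathcal E$.

The angular mean of $1/D$ equals $4[(k^2+\kappa^2)(k^2+\kappa^2+kh)]^{-1/2}$. For $k=t/\lambda<1$ this is $\lesssim\lambda^2\Lambda\max(t^{-3/2},t^{-1/2})$, and for $k>1$ it is $\lesssim k^{-2}$. Therefore

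$$|\langle D^{-1}P,K_\lambda\rangle|\lesssim\Lambda\int_0^\infty\sup_{k\le t/\lambda}|\hat P|\;\frac{\max(t^{-1/2},t^{1/2})}{(1+t)^2}\,dt+\lambda^{-2}.$$

The integral tends to zero by dominated convergence, so

$$\langle\eta-\eta_{\rm lin},K_\lambda\rangle=o(\Lambda). \tag{B4}$$

Taking $K=\zeta$ proves the statement about the density.

*The phase.* By symmetry we may take $\zeta$ odd in $x$ and $y$. Let $v$ be the decaying solution of $\nabla^2v=\zeta$. It is harmonic near the origin and near infinity, and $|\nabla v|\lesssim r/(1+r)^4$.

Put $v_\lambda=v(\mathbf r/\lambda)$ and $K=\nabla\theta\cdot\nabla v$. Near the origin $K$ is a multiple of $\cos2\theta$ plus an $O(r^2)$ term with two bounded derivatives. At infinity it decays as $r^{-4}$, with derivatives that decay faster. Hence $K$ is admissible in (B4), and $\hat K$ is Lipschitz.

With $X=\lambda$, the average of $\phi$ on scale $\lambda$ equals

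$$\langle\mathbf J,\nabla v_\lambda\rangle=\langle\eta,K_\lambda\rangle+\langle\eta\nabla\tilde\phi,\nabla v_\lambda\rangle+O(\lambda^{-2}).$$

The second term is at most $\|\eta\|_p\|r\nabla\tilde\phi\|_p\|r^{-1}\nabla v_\lambda\|_{p/(p-2)}\lesssim\mathcal E$. The average of $\phi_{\rm lin}$ is exactly $\langle\eta_{\rm lin},K_\lambda\rangle$, so (B4) completes the proof of (ii).

***Appendix C***—We now prove (iii) and evaluate the phase. Let $\epsilon=1/\lambda\Lambda=(1/\lambda+\lambda/L)^{1/2}$, which under the hypothesis of (iii) decays as a power of $\lambda$. Define $4D_0=\kappa^2+k_y^2+k_x^2/|k_y|$.

For $k<1$ we have

$$|D-D_0|\lesssim k_x^2+\frac{k_x^4}{k^2|k_y|},\qquad D\gtrsim k^2+\frac{k_x^2}k,\qquad D_0\gtrsim k^2+\frac{k_x^2}{|k_y|}.$$

These imply $|D^{-1}-D_0^{-1}|\lesssim1/k$. Using also $K_0(ka)=\ln(1/kb)+O(k)$ and $\ln(k/|k_y|)\lesssim k_x^2/k|k_y|$, we find

$$\left|\frac{K_0(ka)}D-\frac{\ln(1/|k_y|b)}{D_0}\right|\lesssim\frac{1+|\ln k|}k .$$

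Replacing the first fraction by the second thus changes an average against $K_\lambda$ by $O(\lambda^{-1}\ln\lambda)=O(\epsilon\Lambda\ln\lambda)$. The region $k>1$ contributes only $O(\lambda^{-2})$. Since $1/D_0=4|k_y|/(k_x^2+\mu^2)$ with $\mu=\mu(|k_y|)$, the $k_x$ integral is elementary and gives Eq. (7).

For the phase, $X=\lambda$, and replacing $\eta_w$ by $N(y)$ amounts to setting $k_x=0$ in $\hat K$. Interpolation between the Lipschitz and decay bounds gives

$$|\hat K(\mathbf k)-\hat K(0,k_y)|\lesssim|k_x|^{1/8}(1+|k_y|)^{-7/4}.$$

With $t=\lambda|k_y|$, we also have $\lambda\mu\lesssim\epsilon(1+t)^{3/2}$ and $|k_y|/\mu\lesssim\lambda\Lambda\max(t^{-1/2},t^{1/2})$. After integration over $k_x$, the error is bounded by a constant times

$$\epsilon^{1/8}\Lambda\int_0^\infty(\ln\lambda+|\ln t|)\,\frac{\max(t^{-1/2},t^{1/2})}{(1+t)^{25/16}}\,dt=o(\Lambda).$$

It remains to solve $\nabla^2\phi_w=-N'(y)\,x/r^2$. First let $N$ be smooth and even, with compact support away from $y=0$. The Fourier transform of $x/r^2$ in $x$ is $-i\pi\,\mathrm{sgn}(k_x)e^{-|k_x||y|}$. Using the Green function odd in $y$ and transforming back gives, for $y>0$,

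$$\phi_w=\frac12\int_0^\infty N'(t)\left[\arctan\frac x{|y-t|+t}-\arctan\frac x{y+2t}\right]dt .$$

An integration by parts yields Eq. (8). For the actual $N$, rotating the contour in Eq. (7) through $\pi/4$ shows that $|N|\lesssim|y|^{-1/2}(1+|\ln|y||)$. Dominated convergence extends the formula to this case and proves (iii).

The limiting forms of $N$ follow from $\int_0^\infty k^{\nu-1}\cos ky\,dk=\Gamma(\nu)\cos(\pi\nu/2)|y|^{-\nu}$ and its derivative in $\nu$. We use it at $\nu=1/2$ and, in the sense of distributions, at $\nu=3/2$.

For the angular functions, put $z=e^{i\beta}$. The substitution $t\to t^2$ gives

$$\int_0^\infty\frac{t^{-1/2}dt}{2t+\bar z}=\frac\pi{\sqrt{2\bar z}},\qquad \int_{\sin\theta}^\infty\frac{t^{-1/2}dt}{2t-z}=\sqrt{\frac2z}\left(\operatorname{arsinh}\sqrt{\sin\theta}+i\arccos\sqrt{\sin\theta}\right).$$

The difference of their imaginary parts is $f$. For $N\propto t^{-3/2}$, partial fractions reduce Eq. (8) to the same two integrals and give $\tilde f$. The apparent divergence at $t=0$ is removed by the sum rule $\int_0^\infty N\,dt=0$, valid for finite $\xi$.

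***Appendix D***—Finally, we derive the point vortex model. For a product $\psi_1\psi_2$ of translated stationary vortices with currents $\mathbf j_1$ and $\mathbf j_2$,

$$|\nabla\psi|^2=n_2|\nabla\psi_1|^2+n_1|\nabla\psi_2|^2+\tfrac12\nabla\eta_1\cdot\nabla\eta_2+2\,\mathbf j_1\cdot\mathbf j_2,$$

and $\eta=\eta_1+\eta_2+\eta_1\eta_2$. By Eq. (3), the cross terms in the energy combine exactly into

$$E_{12}=\int\mathbf j_1\cdot\mathbf j_2-\langle\eta_1,D\eta_2\rangle+\tfrac12\langle\eta_1\eta_2,W\eta_1\eta_2\rangle. \tag{D1}$$

To leading order, the first term is $-2\pi q_1q_2\ln s$ plus a constant set by the system size. The second is the inverse Fourier transform of $-\hat V^2/D$. Inserting $\hat V\simeq\pi\ln(1/|k_y|b)$ and $D\simeq D_0$ gives Eq. (13). The Berry phase supplies the usual term $\pi\sum_jq_j(y_j\dot x_j-x_j\dot y_j)$ in the Lagrangian, and Eq. (12) follows.

We estimate the omitted forces at threshold, dropping logarithms. In the wake $\eta\sim s^{-1/3}$ and $w\sim s^{2/3}$, so the retained force is of order $s^{-1}$.

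- The last term of (D1), core deformation and three-vortex terms are quadratic in the ambient $\eta$. The correction to $\hat V$ at $k\sim1/w$ has relative size $w^{-1/2}$. Each contributes a force $s^{-4/3}$, as does the change of the Magnus force with local density.
- The correction to $\int\mathbf j_1\cdot\mathbf j_2$ has size $s^{-1/2}$ and varies on the scale $s$, giving a force $s^{-3/2}$.
- A wake mode has frequency of order $k_y^2$ and is driven at frequency $k_y/s$. The dominant modes, with $k_y\sim1/w$, therefore follow adiabatically. Those with $k_y\lesssim1/s$ contribute $\int_0^{1/s}k^{1/2}dk\sim s^{-3/2}$.
- Crossing a wake takes a time $s^{5/3}$. The dragged mass is $\int k^{-5/2}dk$, cut off at $k\sim s^{-5/6}$, and so is of order $s^{5/4}$. The resulting inertial force is $s^{-17/12}$.

Outside the wakes, the force due to $U$ falls to $s^{-3/2}$ and is itself below the overall error $s^{-4/3}$. These are scaling estimates, not bounds on solutions of the time-dependent GPE.
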